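# Isolating the gluon in the pion: Exact channel separation in Drell-Yan production at large transverse momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Drell-Yan observable which, at $\mathcal O(\alpha_s)$ and nonzero transverse momentum $p_T$, receives contributions only from the gluon in the pion. It is a second-order differential combination of the lepton angular structure functions, requires a single beam and target, and is defined without reference to any parton distribution. We prove that no combination of lower order has this property, that kinematics inside the cuts of existing global analyses determine the gluon distribution uniquely for $x>0.32$, and that the cancellation of the pion's quarks can be extended to any order in $\alpha_s$. We also derive a derivative-free sum rule that bounds the gluon momentum at large $x$. The results are analytic, and no fit to data is performed.

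## I. INTRODUCTION

The division of the pion's momentum between quarks and gluons is a basic property of the lightest hadron, and one of the least well measured. Global QCD analyses obtain the valence parton distribution function (PDF) from Drell-Yan data, and infer the gluon largely from leading neutron electroproduction, through $Q^2$ evolution and the momentum sum rule [1].

Cao, Barry, Sato and Melnitchouk [2] extended this program to the large-$p_T$ Drell-Yan data from E615 [3], where the gluon enters at lowest order. They found that $\mathcal O(\alpha_s)$ collinear factorization describes the data, and that the gluon PDF is modestly affected for $x\gtrsim0.3$. The effect was limited by the experimental errors and by valence quark annihilation. Even in the triply differential cross section, the pion's gluon supplied at most about 10% of the total at the kinematics they studied.

Later analyses have added threshold resummation [4], low-$p_T$ data [5] and lattice QCD input [6]. The Fantômas group found that flexible parametrizations allow a vanishing gluon at the input scale [7], while Yang *et al.* [8] disfavor this solution using a larger leading neutron dataset and the pion exchange description. All of these determinations fit the gluon together with the quarks, in an assumed functional form.

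From another direction, the lepton angular distribution is known to distinguish partonic channels. Collins [9] showed that annihilation gives PDF-independent values for two angular coefficients, whose equality holds also for Compton scattering [10]. Departures from these values have been used to study the Compton fraction [11] and to constrain the proton's gluon in fits [12]. That fraction, however, combines the gluons of the beam and the target. In deep-inelastic scattering, the gluon can be expressed through derivatives of structure functions [13], and the inversion can be continued order by order [14]. Those works are the closest precedents for our approach, but they would require structure functions measured on a pion target.

In this paper we show that the Drell-Yan process itself permits a complete separation. At the perturbative order of Ref. [2], we raise the share of the pion's gluon from $\lesssim10\%$ of the cross section to 100% of a measurable quantity, and remove the need for a parametrization. To our knowledge, no such projection has been given before. We do not obtain new numerical PDFs, since the method needs more differential information than the E615 spectra fitted in Ref. [2] contain.

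In Sec. II we set out the structure functions, and in Sec. III we derive the gluon projector. The reconstruction of the gluon PDF and the sum rule are presented in Sec. IV. Higher orders are treated in Sec. V, and experimental requirements in Sec. VI.

## II. THEORETICAL FRAMEWORK

### A. Kinematics

Consider $\pi(P_a)\,N(P_b)\to\ell^+\ell^-X$ in leading-power collinear factorization, with $s=2P_a\cdot P_b$. The lepton pair has mass $Q$, rapidity $Y$ and transverse momentum $p_T>0$. We define

$$
\tau=\frac{Q^2}{s},\qquad \rho=\frac{p_T^2}{s},\qquad a=\sqrt{\tau+\rho}\;e^{Y},\qquad b=\sqrt{\tau+\rho}\;e^{-Y},
\tag{1}
$$

so that $\rho=ab-\tau$. The variables $a$ and $b$ are the $z_\pm$ of Ref. [2]. Unless stated otherwise, partial derivatives refer to the independent variables $(a,b,\tau)$.

The incoming partons have momenta $p_a=xP_a$ and $p_b=yP_b$. With $\xi=x-a>0$ and $\eta=y-b>0$, the squared recoil mass is $s\omega$, where

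$$
\omega=\xi\eta-\rho=xy-xb-ya+\tau .
\tag{2}
$$

At $\mathcal O(\alpha_s)$ one parton of momentum $k$ recoils, so that $\omega=0$, and

$$
\hat s=sxy,\qquad \hat t=-sy\xi,\qquad \hat u=-sx\eta .
$$

The linearity of $\omega$ in $(a,b,\tau)$ underlies our construction.

### B. Structure functions

In the Collins-Soper frame [15] the hadrons move along $\mathbf n_{a,b}=(-\sin\beta,0,\pm\cos\beta)$, where $\tan\beta=p_T/Q$. The cross section is

$$
\begin{aligned}
\frac{d\sigma}{dQ^2\,dY\,dp_T^2\,d\Omega}=\frac{2\alpha^2}{9sQ^2p_T^2}\,\frac{3S}{16\pi}\Big[&1+\cos^2\theta+\frac{A_0}{2}(1-3\cos^2\theta)\\
&+A_1\sin2\theta\cos\phi+\frac{A_2}{2}\sin^2\theta\cos2\phi\Big].
\end{aligned}
\tag{3}
$$

From the measured $S$, $A_0$ and $A_1$ we form three structure functions,

$$
\begin{aligned}
U&=\frac{S}{4\tau}\Big(\frac{A_0}{\sin^2\beta}-1\Big),\\
b^2V_a&=\frac S2+(\tau-\rho)U-\frac{SA_1}{\sin2\beta},\\
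a^2V_b&=\frac S2+(\tau-\rho)U+\frac{SA_1}{\sin2\beta}.
\end{aligned}
\tag{4}
$$

To evaluate them, let $N(p)=(p\cdot\ell_1)^2+(p\cdot\ell_2)^2$, where $\ell_{1,2}$ are the lepton momenta. The standard tree-level squared amplitudes [16] are proportional to

$$
q\bar q:\ C_F\frac{N(p_a)+N(p_b)}{\hat t\hat u},\qquad
gq:\ T_R\frac{N(k)+N(p_b)}{-\hat s\hat u},\qquad
qg:\ T_R\frac{N(k)+N(p_a)}{-\hat s\hat t},
\tag{5}
$$

where the pion's parton is listed first, $C_F=4/3$ and $T_R=1/2$. The three denominators equal $s^2xy\rho$ times $1$, $x/\xi$ and $y/\eta$, respectively.

In the pair rest frame, with lepton direction $\hat{\boldsymbol\ell}$, one has $N(p)=\tfrac12Q^2[\mathbf p^2+(\mathbf p\cdot\hat{\boldsymbol\ell})^2]$ and

$$
\mathbf p_a=\frac{s\,xb}{2Q}\,\mathbf n_a,\qquad
\mathbf p_b=\frac{s\,ya}{2Q}\,\mathbf n_b,\qquad
\mathbf k=\mathbf p_a+\mathbf p_b .
$$

The product of $S$ and the bracket in Eq. (3) therefore has the form ${\rm tr}M+\hat{\boldsymbol\ell}\cdot M\cdot\hat{\boldsymbol\ell}$, with

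$$
M=b^2V_a\,\mathbf n_a\mathbf n_a+a^2V_b\,\mathbf n_b\mathbf n_b+ab\,U\,(\mathbf n_a\mathbf n_b+\mathbf n_b\mathbf n_a).
\tag{6}
$$

The relations $S={\rm tr}M$, $SA_0=SA_2=M_{xx}$ and $SA_1=M_{xz}$ identify these coefficients with those of Eq. (4). Reading them off from Eq. (5) gives

$$
\begin{pmatrix}V_a\\U\\V_b\end{pmatrix}
=\alpha_s\int\frac{dx\,dy}{x^2y^2}\,\delta(\omega)
\begin{pmatrix}x^2&x\xi&2x^2\eta/y\\0&y\xi&x\eta\\y^2&2y^2\xi/x&y\eta\end{pmatrix}
\begin{pmatrix}C_FL_{q\bar q}\\T_R\,g^\pi(x)F^N(y)\\T_R\,F^\pi(x)g^N(y)\end{pmatrix},
\tag{7}
$$

where

$$
F^h=\sum_qe_q^2\,(q^h+\bar q^h),\qquad
L_{q\bar q}=\sum_qe_q^2\,\big[q^\pi(x)\bar q^N(y)+\bar q^\pi(x)q^N(y)\big].
$$

Equation (7) is the known lowest-order result [17] in a convenient basis. The zero in its first column is Collins' relation [9].

We take all PDFs to vanish at unit momentum fraction, and the pion PDFs to be continuously differentiable on $(0,1]$. The target PDFs are taken to be positive for $y<1$ and, when continued by zero, twice continuously differentiable. This holds for a falloff $(1-y)^m$ with $m>2$. The scale $\mu$ is held fixed unless stated otherwise.

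## III. SEPARATION OF THE PARTONIC CHANNELS

### A. Gluon projector

We define the observable

$$
\boxed{\;\mathcal G=\partial_b^2V_b+\partial_a\partial_bU-\partial_a^2V_a+\frac3\rho\,\big(b\,\partial_b+\tau\,\partial_\tau\big)U\;}
\tag{8}
$$

and show that only the pion's gluon contributes to it. The derivatives act on the kernels in Eq. (7) through

$$
\partial_a\omega=-y,\qquad\partial_b\omega=-x,\qquad\partial_\tau\omega=1,\qquad\partial_a\xi=\partial_b\eta=-1 .
$$

Since $\rho>0$, the curve $\omega=0$ stays away from $\xi=0$ and $\eta=0$, and no boundary terms arise. The results are collected in Table I.

**TABLE I.** Contributions to Eq. (8) from the three columns of Eq. (7). Primes on $\delta$ denote derivatives with respect to $\omega$.

| Term | $q\bar q$ | $g^\pi q^N$ | $q^\pi g^N$ |
|---|---|---|---|
| $\partial_b^2V_b$ | $x^2y^2\delta''$ | $2xy^2\xi\,\delta''$ | $2xy\,\delta'+x^2y\eta\,\delta''$ |
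| $\partial_a\partial_bU$ | $0$ | $xy\,\delta'+xy^2\xi\,\delta''$ | $xy\,\delta'+x^2y\eta\,\delta''$ |
| $-\partial_a^2V_a$ | $-x^2y^2\delta''$ | $-2xy\,\delta'-xy^2\xi\,\delta''$ | $-2x^2y\eta\,\delta''$ |
| $\frac3\rho(b\partial_b+\tau\partial_\tau)U$ | $0$ | $-3y\xi(1+b\xi/\rho)\,\delta'$ | $-3xy\,\delta'$ |

The first three rows follow from the product rule. For the last row we use $\tau-xb=-\rho-b\xi=\omega-y\xi$. The first form gives the $g^\pi q^N$ entry. The second, with $\xi\eta=\omega+\rho$ and $\omega\delta'=-\delta$, gives

$$
(b\partial_b+\tau\partial_\tau)(\eta\,\delta)=-b\,\delta+(\eta\omega-y\omega-y\rho)\,\delta'=-y\rho\,\delta' .
\tag{9}
$$

The first and third columns of Table I sum to zero. The second sums to

$$
2xy^2\xi\,\delta''-\big[xy+3y\xi(1+b\xi/\rho)\big]\delta' .
\tag{10}
$$

For the $y$ integration we use $\int dy\,h(y)\,\delta^{(n)}(\omega)=(-1)^n\xi^{-n-1}h^{(n)}(b+\rho/\xi)$, which yields our main result,

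$$
\boxed{\;\mathcal G=T_R\,\alpha_s\int_a^1\frac{dx}{x\,\xi^2}\;g^\pi(x)\left[2\,\frac{d^2F^N}{dy^2}+\Big(1+\frac{3y\xi^2}{x\rho}\Big)\frac{d}{dy}\frac{F^N}{y}\right]_{y=b+\rho/\xi}}
\tag{11}
$$

The pion's valence and sea quarks and the target's gluon have all dropped out. The only remaining nonperturbative input is $F^N$, which at lowest order is the measured structure function $F_2^N(y)/y$.

The cancellation occurs at each $(x,y)$ and for each flavor. It therefore holds for any pair of hadrons, including a kaon beam, and needs no flavor symmetry. Interchanging $a\leftrightarrow b$ and $V_a\leftrightarrow V_b$ in Eq. (8) gives a second observable, $\mathcal H$, which contains only $F^\pi g^N$.

The data need not be differentiated. For any smooth weight $w$ supported inside the acceptance, integration by parts gives

$$
\int da\,db\,d\tau\;w\,\mathcal G=\int da\,db\,d\tau\,\Big\{V_b\,\partial_b^2w-V_a\,\partial_a^2w+U\Big[\partial_a\partial_bw-3\partial_b\frac{bw}{\rho}-3\partial_\tau\frac{\tau w}{\rho}\Big]\Big\}.
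\tag{12}
$$

Here $s^2\,da\,db\,d\tau=dQ^2\,dY\,dp_T^2$, and the coefficients in Eq. (4) are the angular averages $A_0=\langle4-10\cos^2\theta\rangle$ and $A_1=\langle5\sin2\theta\cos\phi\rangle$. The right side of Eq. (12) is thus a sum over acceptance-corrected events with a bounded weight that contains no PDFs.

### B. Minimal order of the projector

Two derivatives are necessary. Consider any linear combination of $V_a$, $U$, $V_b$ and their first derivatives, with PDF-independent coefficients, that cancels the $q\bar q$ and $q^\pi g^N$ channels for all PDFs. We show that it also cancels the pion's gluon.

Let $c_0,c_a,c_b,c_\tau$ be the coefficients of $V_a$ and its derivatives, and $d_0,d_a,d_b,d_\tau$ those for $V_b$. The annihilation kernel is $(c_0x^2+d_0y^2)\,\delta+P\,\delta'$, with

$$
P=x^2(c_\tau-yc_a-xc_b)+y^2(d_\tau-yd_a-xd_b).
\tag{13}
$$

For this kernel to vanish, $P$ must vanish on an arc of the irreducible conic $\omega=0$. Hence $P=\omega P_1$, where $P_1$ has degree at most one. Now $P$ has no constant or linear terms, while $\omega=\tau\neq0$ at $x=y=0$. It follows that $P_1=0$, so the six coefficients in Eq. (13) vanish. The same argument applied to $c_0x^2+d_0y^2$ gives $c_0=d_0=0$. The combination can therefore involve only $U$.

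Next, define

$$
\gamma_h(x)=\frac{g^h(x)}{x^2},\qquad \epsilon_h(x)=-\frac{d}{dx}\frac{F^h(x)}{x}.
\tag{14}
$$

In the second row of Eq. (7), the factors $\xi$ and $\eta$ cancel the Jacobians of $\delta(\omega)$ with respect to $y$ and $x$. Writing $F^h(x)/x=\int_x^1\epsilon_h$, we obtain

$$
U=T_R\,\alpha_s\int_a^1dx\int_b^1dy\;\Theta(\omega)\,\big[\gamma_\pi(x)\,\epsilon_N(y)+\epsilon_\pi(x)\,\gamma_N(y)\big],
\tag{15}
$$

where $\Theta$ is the step function. The two Compton channels have the same kernel in this form. An operator that removes the second term for all PDFs also removes the first, which completes the proof.

### C. Tests without PDFs

The same geometry gives a test of the lowest-order description that needs no lepton angles. In this subsection the independent variables are $(a,b,\rho)$, and $\Box=\partial_a\partial_b-\partial_\rho\,\rho\,\partial_\rho$. Both terms of $\Box$ map $\delta(\omega)$ to $\rho\delta''-\delta'$, so that $\Box\delta(\omega)=0$. This is analogous to the differential range conditions of integral geometry [18].

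Eliminating $\tau$ with $\omega=0$, the three kernels of $S={\rm tr}M$ become $\delta(\omega)$ times

$$
b^2x^2+a^2y^2,\qquad \frac\xi x\,(a^2y^2+W^2),\qquad \frac\eta y\,(b^2x^2+W^2),
\tag{16}
$$

where $W=2xy-xb-ya$. These are polynomials in $(a,b)$ of degrees 2, 3 and 3.

If $\Box\psi=0$ and $R(a,b)$ is a polynomial, then

$$
\Box(R\psi)=(\partial_a\partial_bR)\,\psi+(\partial_aR)\,\partial_b\psi+(\partial_bR)\,\partial_a\psi ,
$$

and $\partial_a\psi$ and $\partial_b\psi$ are again solutions. Each application of $\Box$ thus lowers the degree. Consequently $\Box^3S$ is free of annihilation, and

$$
\Box^4S=0
\tag{17}
$$

at $\mathcal O(\alpha_s)$. A violation of Eq. (17) cannot be absorbed into the PDFs or an overall data normalization.

## IV. GLUON DISTRIBUTION IN THE PION

### A. Reconstruction within existing cuts

Consider a ray on which $b$ and $p_T/Q$ are fixed. Along it $\rho=ra$, with constant $r=b\sin^2\beta$, and $Q^2\propto a$. In terms of $z=a/x$, Eq. (11) is a Mellin convolution,

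$$
\frac{a^2\mathcal G}{T_R\alpha_s}=\int\frac{dx}{x}\,g^\pi(x)\,k_g(z),
\tag{18}
$$

with

$$
k_g(z)=\frac{z^2}{(1-z)^2}\left[2\,\frac{d^2F^N}{dy^2}+\Big(1+\frac{3y(1-z)^2}{rz}\Big)\frac{d}{dy}\frac{F^N}{y}\right]_{y=b+rz/(1-z)} .
\tag{19}
$$

The condition $y\le1$ restricts $z\le z_0=(1-b)/(1-b+r)$. The ray ends on the kinematic boundary at $a=z_0$, where $Q=Q_{\max}$.

We now regard the left side of Eq. (18) as a function $D$ of $t=\ln(z_0/a)$, the gluon as a function of $\ln(1/x)$, and $k_g$ as a function of $\ln(z_0/z)$. Then

$$
D(t)=\int_0^tdt'\,k_g(t-t')\,g^\pi(t')\equiv(k_g*g^\pi)(t),\qquad 0\le t\le T=\ln\frac{Q_{\max}^2}{Q_{\min}^2}.
\tag{20}
$$

Titchmarsh's theorem [19] states that if $k$ and $f$ are integrable and $k*f=0$ on $(0,T)$, then $k=0$ almost everywhere on $(0,T_1)$ and $f=0$ almost everywhere on $(0,T_2)$, for some $T_1+T_2\ge T$.

The kernel $k_g$ cannot vanish on an interval $(0,T_1)$ with $T_1>0$. If it did, $F^N$ would satisfy a regular linear second-order differential equation near $y=1$, with zero value and slope at $y=1$. It would then vanish identically near that point, contrary to its positivity.

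Applying the theorem to the difference of two solutions, we conclude that *$\mathcal G$ on a single ray determines $g^\pi(x)$ uniquely for $x\ge Q_{\min}^2/Q_{\max}^2$.* No data at small $p_T$, momentum sum rule or functional form is needed.

The solution is explicit if $F^N$ is $(1-y)^{n+2}$ times a smooth function that is nonzero at $y=1$, with integer $n\ge1$. The first nonzero derivative of $k_g$ at $t=0$ is then $\kappa=k_g^{(n)}(0)$. Differentiating Eq. (20) $n+1$ times gives $D^{(n+1)}/\kappa=g^\pi+J*g^\pi$, with $J=k_g^{(n+1)}/\kappa$, so that

$$
g^\pi=\frac1\kappa\sum_{j=0}^\infty(-J*)^j\,D^{(n+1)} .
\tag{21}
$$

The series converges uniformly, since the operator $(J*)^j$ has norm at most $(T\max|J|)^j/j!$.

As an example, take the E615 energy, $s\approx474~{\rm GeV}^2$, and the ray with $p_T/Q=0.65$ that ends at $Q_{\max}=7.5$ GeV. The boundary condition $(1-a)(1-b)=\rho$ gives $b\approx0.180$ and $z_0\approx0.939$. For $Q_{\min}=4.2$ GeV the ray covers $2.73\le p_T\le4.875$ GeV and $0.11\lesssim a-b\lesssim0.76$. It lies within the ranges used in Ref. [2], namely $4.16<Q<7.68$ GeV, $p_T>2.7$ GeV and $0<x_F<0.9$. Since $(4.2/7.5)^2=0.314$, the gluon is determined for all $x>0.32$.

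### B. Positive sum rule

Pointwise inversion amplifies errors and is sensitive to the target PDFs near $y=1$. The kernel in Eq. (11) can also change sign. If the target's gluon PDF is accepted as input, a better behaved observable can be built from $U$ alone.

Fix $p_T$, choose $b_1>b_2$, and let $U_i(a)$ be the values of $U$ on these two lines. Set $\xi_i(y)=\rho/(y-b_i)$ for $y>b_i$, and $\xi_i=\infty$ otherwise. Define

$$
E_i(\xi)=\int_0^1dy\,\epsilon_N(y)\,\Theta\big(\xi-\xi_i(y)\big),\qquad
\Gamma_i(\xi)=\int_0^1dy\,\gamma_N(y)\,\Theta\big(\xi-\xi_i(y)\big).
\tag{22}
$$

Equation (15) then reads

$$
U_i(a)=T_R\alpha_s\int dx\,\big[\gamma_\pi(x)\,E_i(x-a)+\epsilon_\pi(x)\,\Gamma_i(x-a)\big].
$$

Because $\Gamma_1*\Gamma_2=\Gamma_2*\Gamma_1$, the pion's quarks cancel in the combination

$$
\begin{aligned}
\Sigma(c)&\equiv\int da\,\big[\Gamma_2(a-c)\,U_1(a)-\Gamma_1(a-c)\,U_2(a)\big]\\
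&=T_R\,\alpha_s\int_c^1\frac{dx}{x^2}\,g^\pi(x)\,\Lambda(x-c),
\end{aligned}
\tag{23}
$$

where $\Lambda=E_1*\Gamma_2-E_2*\Gamma_1$. Both lines have the same $p_T$, so Eq. (23) is exact at this order also for the scale $\mu=p_T/2$ preferred in Ref. [2].

The kernel $\Lambda$ is nonnegative whenever $\epsilon_N/\gamma_N$ increases with $y$ on $(b_2,1)$. To see this, note that the convolution of steps at $\xi$ and $\xi'$ is $(v-\xi-\xi')_+$, where $(v)_+=\max(v,0)$. Hence

$$
\Lambda(v)=\int dy\,dy'\,\epsilon_N(y)\gamma_N(y')\,B(y,y'),
$$

$$
B(y,y')=\big(v-\xi_1(y)-\xi_2(y')\big)_+-\big(v-\xi_2(y)-\xi_1(y')\big)_+ .
$$

Since $B$ is antisymmetric,

$$
\Lambda(v)=\int_{y>y'>b_2}dy\,dy'\,\big[\epsilon_N(y)\gamma_N(y')-\epsilon_N(y')\gamma_N(y)\big]\,B(y,y').
\tag{24}
$$

The first factor is nonnegative by assumption. For $y'\le b_1$ the second term of $B$ is absent, so $B\ge0$. For $y>y'>b_1$, the difference

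$$
\xi_1-\xi_2=\frac{\rho\,(b_1-b_2)}{(y-b_1)(y-b_2)}
$$

decreases with $y$. Thus $\xi_1(y)+\xi_2(y')<\xi_2(y)+\xi_1(y')$, and again $B\ge0$. If $\epsilon_N/\gamma_N$ increases strictly, the region near $y=y'=1$ gives $\Lambda(v)>0$ for all $v>\xi_1(1)+\xi_2(1)$.

The condition says that the target's gluon is softer than its quarks. For $F_2^N\propto y^p(1-y)^m$ and $yg^N\propto y^{p'}(1-y)^{m'}$,

$$
\frac{\epsilon_N}{\gamma_N}\propto y^{p-p'}(1-y)^{m-m'}\Big[2-p+\frac{my}{1-y}\Big],
$$

which increases strictly if $p'\le p\le2$ and $m'\ge m>0$.

For any $g^\pi\ge0$, Eq. (23) now bounds the gluon momentum. With $\lambda(x)=T_R\alpha_s\Lambda(x-c)/x^3$,

$$
\int_c^1dx\,x\,g^\pi(x)\ \ge\ \frac{\Sigma(c)}{\max\lambda},\qquad
\int_Idx\,x\,g^\pi(x)\ \le\ \frac{\Sigma(c)}{\min_I\lambda},
\tag{25}
$$

where $I$ is any closed interval on which $\lambda>0$. At the E615 energy, the choice $p_T=2.7$ GeV, $b_1=0.14$, $b_2=0.12$ and $c=0.42$ uses only $4.19<Q<7.61$ GeV and $a-b<0.87$.

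## V. HIGHER-ORDER CORRECTIONS

### A. Scale dependence and soft gluons

Since annihilation dominates the cross section, even a small failure of its cancellation could compete with the signal. Consider a correction that multiplies the Born angular structure of this channel, so that its kernels are $(V_a,U,V_b)=(x^2h,\,0,\,y^2h)$. Here $h$ is any distribution in $x$, $y$, $\tau$, $\omega$ and $d=xb-ya=(\hat u-\hat t)/s$.

No such correction contributes to $U$, or therefore to $\Sigma$. For $\mathcal G$, the relations $\partial_a=-y(\partial_\omega+\partial_d)$ and $\partial_b=-x(\partial_\omega-\partial_d)$ give the kernel

$$
y^2\partial_b^2h-x^2\partial_a^2h=-4x^2y^2\,\partial_\omega\partial_dh .
\tag{26}
$$

Annihilation thus cancels exactly for any correction factor that depends only on $\hat s$, $Q^2$ and the recoil mass. This includes the scale choice $\mu=Q$. It also includes the leading-power, leading threshold logarithms $\alpha_s^n[\ln^{2n-1}\omega/\omega]_+$, which multiply the Born term with constant coefficients [20].

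The remaining contamination can be monitored with data. By charge conjugation, $U$ and $\mathcal G$ are the same for $\pi^+$ and $\pi^-$ beams at $\mathcal O(\alpha_s)$, whereas valence annihilation differs strongly between them.

### B. Cancellation at any order

General higher-order terms do not cancel in Eq. (8), but they can be removed systematically. We use the idea of perturbative inversion [14], arranged so that no kernel has to be inverted.

As in Ref. [2], we describe the pion by valence, sea and gluon distributions $q_v^\pi$, $q_s^\pi$ and $g^\pi$, with other flavor combinations generated perturbatively. We assume collinear factorization at each order, with kernels that can be differentiated as distributions, and treat the target PDFs as known.

On the ray of Sec. IV A, let

$$
\mathbf D=\alpha_s^{-1}\big(a^2\mathcal G/T_R,\ a^2\mathcal H/T_R,\ V_a\big),\qquad
\mathbf f=\big(g^\pi,\ F^\pi,\ q_v^\pi\big),
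$$

where $F^\pi=\frac59q_v^\pi+\frac43q_s^\pi$.

By boost invariance and dimensional analysis, the partonic kernels of $b^2V_a$, $abU$ and $a^2V_b$, with measure $dx\,dy/(xy)$, depend only on $a/x$, $b/y$, $\beta$ and $\ln(Q^2/\mu^2)$. At each order they are polynomials in the logarithm, which is linear in $t$. The operators defining $a^2\mathcal G$ and $a^2\mathcal H$ respect the scaling $(a,\tau)\to(\zeta a,\zeta\tau)$, and the recoil condition $\omega\ge0$ still implies $z\le z_0$. Therefore

$$
\mathbf D=(K_0+\alpha_sK_1+\alpha_s^2K_2+\cdots)\,\mathbf f,
\tag{27}
$$

where the entries of $K_n$ are polynomials in $t$ whose coefficients are convolutions with kernels supported at $t\ge0$.

By Sec. III A, $K_0$ is a triangular matrix of convolutions. None of its diagonal kernels $k_g$, $k_F$ and $k_v$ vanishes on an interval beginning at $t=0$:

* For $k_g$ this was shown in Sec. IV A.
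* The kernel $k_F$ follows from the mirror image of Eq. (10). Integration over $y$ gives a second-order differential expression in $g^N$ whose leading coefficient, proportional to $\eta/(y\xi^3)$, is nonzero. The same argument therefore applies.
* For a $\pi^-$ beam, $k_v\propto\frac19(4u^N+\bar d^N)-\frac5{12}F^N$. For a valence-dominated target this approaches $(28u^N-5d^N)/108$ at large $y$. We assume it to be nonzero there, as it is for protons and ordinary nuclei.

Let $\Delta$ denote convolution with $\det K_0=k_g*k_F*k_v$. By Titchmarsh's theorem, every power of $\Delta$ is injective on $(0,T)$. We now construct, for each $n\ge1$, an operator $L_n$ and an integer $m_n$ such that

$$
L_n\mathbf D=\Delta^{m_n}\,\mathbf f+\mathcal O(\alpha_s^n).
\tag{28}
$$

For $n=1$, take $L_1$ to be the adjugate of $K_0$ and $m_1=1$.

For the induction, let $\dot\Delta$ denote convolution with $t$ times the kernel of $\Delta$. Then $t\Delta-\Delta t=\dot\Delta$, and $\dot\Delta$ commutes with $\Delta$, so that

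$$
\Delta^{m+1}\,t=\big[t\Delta-(m+1)\dot\Delta\big]\,\Delta^m .
\tag{29}
$$

Iterating Eq. (29) shows that, for any operator $C$ of degree $j$ in $t$, there is an operator $C'$ of the same type with $\Delta^{m+j}C=C'\Delta^m$. This is the familiar Ore condition for skew polynomial rings [21].

Now suppose $L_n\mathbf D=[\Delta^m+\alpha_s^nC+\mathcal O(\alpha_s^{n+1})]\,\mathbf f$, and set

$$
L_{n+1}=\big(\Delta^{m+j}-\alpha_s^nC'\big)\,L_n .
\tag{30}
$$

The terms of order $\alpha_s^n$ cancel, leaving $L_{n+1}\mathbf D=\Delta^{2m+j}\mathbf f+\mathcal O(\alpha_s^{n+1})$. This proves Eq. (28).

The first component of Eq. (28) is an observable that contains no pion quark PDFs to the chosen order, and it determines $g^\pi(x,\mu)$ on the same interval as before. The operators $L_n$ involve only target PDFs and perturbative coefficients, and use data only on $(0,T)$. The result holds order by order, and makes no claim about convergence or power corrections. The coefficient functions needed for the first step are known [22], but we have not evaluated $L_2$ numerically.

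## VI. OUTLOOK

We have shown that valence dominance does not prevent the isolation of the pion's gluon in large-$p_T$ Drell-Yan production. Equation (8) removes both competing channels at $\mathcal O(\alpha_s)$ without any PDF input, and does so with the fewest possible derivatives. The gluon can then be reconstructed without a parametrization, or bounded through Eq. (25), and the cancellation extends to any perturbative order.

The main cost is statistical, because the annihilation events cancel in the mean but still contribute to the variance. As a rough guide, at $a/x=b/y=2/3$, where $\sin^2\beta=1/4$, Eq. (7) gives $A_0-\sin^2\beta=3/8$ for a pure Compton channel. A 10% gluon share then shifts $A_0$ by about 0.04. The variance per event of $4-10\cos^2\theta$ is about 10, so a $3\sigma$ observation of this shift requires roughly $6\times10^4$ events at large $p_T$. Separating the beam and target gluons, and resolving the $x$ dependence, will require more. The existing E615 sample is not sufficient.

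For future measurements, such as those planned at AMBER [23], the information to be preserved is the set of moments $S$, $SA_0$ and $SA_1$ as joint functions of $Q$, $Y$ and $p_T$, preferably for both beam charges. The next theoretical steps are to optimize the weight in Eq. (12) for a realistic acceptance, and to quantify the $\mathcal O(\alpha_s^2)$ and power corrections at fixed-target energies.

## REFERENCES

[1] P. C. Barry, N. Sato, W. Melnitchouk and C.-R. Ji, Phys. Rev. Lett. **121**, 152001 (2018).

[2] N. Y. Cao, P. C. Barry, N. Sato and W. Melnitchouk, Phys. Rev. D **103**, 114014 (2021), arXiv:2103.02159.

[3] J. S. Conway *et al.*, Phys. Rev. D **39**, 92 (1989).

[4] P. C. Barry, C.-R. Ji, N. Sato and W. Melnitchouk, Phys. Rev. Lett. **127**, 232001 (2021).

[5] P. C. Barry *et al.*, Phys. Rev. D **108**, L091504 (2023).

[6] W. Good *et al.*, arXiv:2507.22730; P. C. Barry *et al.*, arXiv:2510.11979.

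[7] L. Kotz, A. Courtoy, P. Nadolsky and M. Ponce-Chavez, Phys. Rev. D **112**, L071502 (2025).

[8] C. Yang, P. C. Barry, W. Melnitchouk and N. Sato, arXiv:2610.19415.

[9] J. C. Collins, Phys. Rev. Lett. **42**, 291 (1979).

[10] C. S. Lam and W.-K. Tung, Phys. Rev. D **18**, 2447 (1978); **21**, 2712 (1980).

[11] W.-C. Chang, R. E. McClellan, J.-C. Peng and O. Teryaev, Phys. Rev. D **96**, 054020 (2017); A. Bodek *et al.*, arXiv:2609.23552.

[12] S. Amoroso *et al.*, Phys. Lett. B **821**, 136613 (2021).

[13] M. M. Block, L. Durand and D. W. McKay, arXiv:0710.3212.

[14] T. Lappi, H. Mäntysaari, H. Paukkunen and M. Tevio, arXiv:2304.06998; arXiv:2412.09589.

[15] J. C. Collins and D. E. Soper, Phys. Rev. D **16**, 2219 (1977).

[16] F. A. Berends, R. Kleiss, P. De Causmaecker, R. Gastmans and T. T. Wu, Phys. Lett. B **103**, 124 (1981).

[17] D. Boer and W. Vogelsang, arXiv:hep-ph/0604177; E. L. Berger, J.-W. Qiu and R. A. Rodriguez-Pedraza, arXiv:0708.0578.

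[18] F. John, Duke Math. J. **4**, 300 (1938).

[19] E. C. Titchmarsh, Proc. London Math. Soc. **25**, 283 (1926).

[20] N. Kidonakis and V. Del Duca, Phys. Lett. B **480**, 87 (2000).

[21] O. Ore, Ann. Math. **32**, 463 (1931); **34**, 480 (1933).

[22] E. Mirkes, Nucl. Phys. B **387**, 3 (1992); M. Lambertsen and W. Vogelsang, Phys. Rev. D **93**, 114013 (2016).

[23] B. Adams *et al.*, arXiv:1808.00848.
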